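# Parity breaking on a flux-threaded cylinder beyond the large-$N$ limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

At $N=\infty$ the Gross-Neveu model on a cylinder (2+1 dimensions) breaks parity at every circumference if the enclosed flux $\theta$ lies in $(1/3,2/3)$. We determine this window, and the whole phase boundary, through order $1/N$. The window survives as $(\theta_c,1-\theta_c)$, with $\theta_c=1/3+(\sqrt3/2\pi N)\ln(N/N_*)$ and $N_*=2.42\pm0.03$. The constant $N_*$ is found in closed form in terms of the critical coupling of two-dimensional $\phi^4$ theory, up to a factor which we show to differ from one by less than 1.5%. The calculation rests on an exact identity that turns the zero-mode loop integral into a total derivative. At the edge of the window the mean-field exponents give way to Ising exponents. When the auxiliary field is given a kinetic term, the window tends to $(1/3,2/3)$ on thin cylinders for every $N\ge1$.

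## I. Introduction

A magnetic flux through a cylinder shifts the momenta of the particles living on it, and can thereby change the phase of an interacting system. Huang and Schreiber [1] found a striking example in the Gross-Neveu model [2]. Shrinking the cylinder normally restores parity, just as heating does. For flux $\theta\in(1/3,2/3)$ it never does. Their analysis was at leading order in $1/N$, where the transitions have mean-field exponents. They expected the picture to be stable against corrections, and left the calculation of those corrections open.

The same window has since appeared in the model at imaginary chemical potential [3,4], and the leading-order phase diagram has been extended to nanotubes and tori [5,6]. The free energy of the critical model, including its dependence on the twist, has been computed at the next order [7]. For the thermal transition, $\theta=0$, it is known that Ising behavior takes over in a region that shrinks as $N$ grows [8,9]. The work closest to ours is that of Caracciolo, Mognetti and Pelissetto [10]. They matched a Yukawa model with a cutoff and no flux onto two-dimensional $\phi^4$ theory. They found a shift of the critical point of the form $(a\ln N+b)/N$, with $b$ given by cutoff-dependent integrals. To our knowledge the edge of the window has not been located beyond $N=\infty$.

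We use the Euclidean Lagrangian

$$
{\cal L}=\bar\psi\,[\gamma_\mu(\partial_\mu+ia_\mu)+\sigma]\,\psi+\frac{N}{2g^2}\sigma^2 ,\tag{1}
$$

with $N$ two-component spinors that are antiperiodic around a circle of length $L$ in the $x$-direction. The only nonzero component of the gauge field is $a_x=2\pi\theta/L$. Parity reverses $y$ and the sign of $\sigma$, so $\langle\sigma\rangle$ is the order parameter. Since $\theta$ and $1-\theta$ are equivalent, we take $0\le\theta\le1/2$.

Suppose that the coupling is at least as strong as the critical coupling of the infinite plane. Our main result is that parity is broken at every $L$ for $\theta_c<\theta<1-\theta_c$, where

$$
\theta_c=\frac13+\frac{\sqrt3}{2\pi N}\ln\frac{N}{N_*}+O\!\left(\frac{\ln^2N}{N^2}\right),\qquad
N_*=\frac{8\pi}{f_c}\Big(\frac2\pi\Big)^{2/3}\exp\Big(\frac{4\pi}{3f_c}+\frac{2X}{3}\Big).\tag{2}
$$

Here $f_c\approx11.09$ is the critical coupling of $\phi^4$ theory in two dimensions, and $X$ is an explicit convergent sum obeying $-0.020<X<-0.010$. The edge $\theta_c$ is a universal number of the Gross-Neveu fixed point.

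The matching step follows the strategy of Ref. [10]. What is new is the treatment of the flux, the removal of the cutoff, and the analytic evaluation of the loop integral. The derivation is a systematic expansion at large $N$, not a construction of the theory in the sense of mathematical physics. Its only nonperturbative input is the known transition of the two-dimensional scalar theory.

Section II collects the leading-order formulas and section III reduces the problem to one loop integral. This integral is evaluated in section IV, which gives the phase boundary. Section V derives Eq. (2), and section VI discusses the critical behavior. Section VII treats arbitrary $N$ on thin cylinders.

## II. Results at leading order

We set $L=1$ until further notice and abbreviate

$$\kappa=4\cos^2\pi\theta .$$

Fermions have momenta $k_n=2\pi(n+\tfrac12+\theta)$ around the cylinder. The $\sigma$-field has momentum $p=(\omega,{\bf q})$, with $\omega=2\pi l$ and $p^2=\omega^2+q^2$. The symbols $\int_k$ and $\int_p$ denote the sum over $n$ or $l$ together with the two-dimensional integral, normalized by $(2\pi)^{-2}$.

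With the fermion loop in dimensional regularization and $1/g^2=-M/2\pi$, the potential per flavor satisfies $V'(\sigma)=\sigma\,r(\sigma)$, where [1]

$$
r(\sigma)=\frac1{g^2}-2\int_k\frac1{k^2+\sigma^2}=\frac1{2\pi}\big[\ln(2\cosh\sigma+2\cos2\pi\theta)-M\big].\tag{3}
$$

This function increases with $|\sigma|$. Near the origin,

$$
r(\sigma)=r_0+2Z\sigma^2+\dots,\qquad r_0=\frac{\ln\kappa-M}{2\pi},\qquad Z=\frac1{4\pi}\sum_n\frac1{k_n^2}=\frac1{4\pi\kappa}.\tag{4}
$$

Parity is therefore broken when $M>\ln\kappa$. This holds for all $M\ge0$ exactly when $\kappa<1$, which is the window of Ref. [1].

In a constant background $\sigma$, the inverse propagator of the auxiliary field is $N\Pi$. Taking the Dirac trace gives

$$
\Pi(p,\sigma)=r(\sigma)+(p^2+4\sigma^2)B(p,\sigma),\qquad
B(p,\sigma)=\int_k\frac1{(k^2+\sigma^2)\,((k+p)^2+\sigma^2)} .\tag{5}
$$

We write $B(p)=B(p,0)$, so that $B(0)=Z$. Since $B>0$, the first mode to become unstable is $p=0$. On the critical line $\Pi=p^2B(p)$ for every flux.

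The expansion in $1/N$ fails on this line, because the $l=0$ mode is then a massless two-dimensional field. That mode has to be treated nonperturbatively.

## III. The zero mode

Let $\theta\ne1/2$, and let $r_0$ be small. The fermions and the $l\neq0$ modes of $\sigma$ are massive two-dimensional fields. They can be integrated out in powers of $1/N$ without infrared divergences.

The resulting action for the $x$-independent mode $\sigma_0$ is even. Indeed, the reflection $x\to-x$ combined with charge conjugation preserves the flux and reverses $\sigma_0$. By Eqs. (4) and (5), the leading terms of the Lagrangian are

$$N\Big[\frac Z2(\partial\sigma_0)^2+\frac{r_0}2\sigma_0^2+\frac Z2\sigma_0^4\Big].$$

For the canonical field $\phi=(NZ)^{1/2}\sigma_0$ the interaction is $\lambda\phi^4/4$, with

$$
\lambda=\frac2{NZ}=\frac{8\pi\kappa}{N}.\tag{6}
$$

A vertex with $2a$ fields and $2b$ derivatives has a coefficient of order $N^{1-a}$. Fluctuations become strong at $q^2\sim\lambda$. After lengths are rescaled by $\sqrt N$, that vertex is of order $N^{2-a-b}$. Only the three terms displayed above survive at large $N$.

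The other vertices still act through loops with momenta of order one, which renormalize these three terms. The changes in $Z$ and $\lambda$ are of relative order $1/N$, up to logarithms, and can be dropped. The change in the squared mass is of order $1/N$ at one loop. This is as large as the critical region itself, so it must be kept exactly.

The one-loop correction to the potential is $\frac12\int_p\ln\Pi(p,\sigma)$. Because $\Pi$ is even in $\sigma$, its second derivative at the origin involves only

$$
A(p)=\frac{\partial\Pi(p,\sigma)}{\partial\sigma^2}\Big|_{\sigma=0}.\tag{7}
$$

We add and subtract a mass $\mu$ for the zero mode, chosen so that the subtraction cancels this correction:

$$
Z\mu^2=r_0+\frac TN,\qquad T=\int_p\frac{A(p)\,\chi(p/\Lambda)}{p^2B(p)+\delta_{l0}\,Z\mu^2}.\tag{8}
$$

Here $\chi$ is a smooth ultraviolet cutoff with $\chi(0)=1$.

The graphs that remain at leading order in the critical region are those of

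$$
{\cal L}_2=\frac12(\partial\phi)^2+\frac12\mu^2\phi^2+\frac\lambda4:\!\phi^4\!: ,\tag{9}
$$

with normal ordering at mass $\mu$. They are all ultraviolet convergent, so they approach their continuum values as $N\to\infty$ at fixed $\lambda/\mu^2$.

The first terms omitted from Eq. (8) come from two loops of order-one momenta, or from one insertion of a vertex with $a+b=3$. They are of order $N^{-2}$ with at most two logarithms. The double logarithm arises, for example, from the $\phi^6$ vertex with two tadpoles.

The theory (9) is symmetric for $\lambda/\mu^2<f_c$ and spontaneously broken for $\lambda/\mu^2>f_c$ [11]. Its transition is in the Ising class. In this normalization, published determinations [12] are covered by

$$
f_c=11.09\pm0.04 .\tag{10}
$$

The phase boundary is thus given by Eq. (8) at $\mu^2=\lambda/f_c$.

## IV. Results at order $1/N$

The integrand of $T$ is a ratio of two infinite sums. We first show that it is essentially a logarithmic derivative.

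Set $k=k_n$, $k'=k_n+\omega$, $u=k+k'$ and $R^2=q^2+u^2$. Then $B(p,\sigma)=\sum_nb_n$, where $b_n$ is the two-dimensional bubble with unequal masses:

$$
b_n=\frac1{4\pi\sqrt\Delta}\ln\frac{U+\sqrt\Delta}{U-\sqrt\Delta},\qquad
U=q^2+k^2+k'^2+2\sigma^2,\qquad \Delta=p^2R^2+4\sigma^2q^2 .\tag{11}
$$

Using $U^2-\Delta=4(k^2+\sigma^2)(k'^2+\sigma^2)$, differentiation at $\sigma=0$ gives

$$
p^2\frac{\partial b_n}{\partial\sigma^2}=-\frac{2q^2}{R^2}\,b_n-\frac{q^2(k^2+k'^2)+u^2\omega^2}{4\pi R^2k^2k'^2}.\tag{12}
$$

By Eq. (5), $A=2Z+4B+p^2\,\partial B/\partial\sigma^2$. We write $2Z=\frac1{4\pi}\sum_n(k^{-2}+k'^{-2})$ and combine this summand with the last term of Eq. (12). Since $k^2+k'^2-\omega^2=2kk'$ and $4kk'=u^2-\omega^2$, the combination is

$$
\frac{u^2}{2\pi R^2kk'}=\frac{2q^2}{\pi p^2R^2}+\frac{\omega}{2\pi p^2}\Big(\frac1k-\frac1{k'}\Big).
$$

The second term telescopes to zero in the sum over $n$, because $k'=k_{n+l}$. Hence

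$$
A=4B+2q^2\sum_n\frac1{R^2}\Big(\frac1{\pi p^2}-b_n\Big).\tag{13}
$$

At $\sigma=0$ we have $U\pm\sqrt\Delta=(R\pm p)^2/2$, and so

$$
p\,b_n=\frac1{2\pi R}\ln\frac{(R+p)^2}{|u^2-\omega^2|},\qquad
\frac{\partial(p\,b_n)}{\partial q^2}=\frac p{2R^2}\Big(\frac1{\pi p^2}-b_n\Big),\tag{14}
$$

where the derivative is at fixed $\omega$. Comparing Eqs. (13) and (14), we obtain for every flux the exact identity

$$
\frac{A(p)}{p^2B(p)}=\frac4{p^2}+\frac{4q^2}{p^2}\,\frac{\partial\ln F}{\partial q^2},\qquad F\equiv8p\,B(p).\tag{15}
$$

On the infinite plane $F=1$. For $l=0$ and $q\to0$ we have $F\to8Zq$, and the right side tends to $6/q^2$. This reproduces the tadpole coefficient $3\lambda=6/NZ$.

We also need $F$ for $l\ne0$. The usual contour evaluation of the sum over $n$ gives

$$
B=\frac1{8p}+\int\frac{d^2k}{(2\pi)^2}\frac{\rho(k)}{2k}\sum_\pm\frac1{p^2\pm2i\omega k+2{\bf k}\cdot{\bf q}},\qquad
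\rho(k)=2\sum_{j\ge1}c_je^{-jk},
$$

where now $k=|{\bf k}|$, and $c_j=(-1)^j\cos2\pi j\theta$. The angular integral yields

$$
F=1+\frac4\pi\int_0^\infty dk\,\rho(k)\,{\rm Re}\,\frac1{\sqrt{q^2+(\omega+2ik)^2}}.\tag{16}
$$

The weight $\rho$ decays exponentially and has integral $-\ln\kappa$. At large $p$, therefore,

$$
\ln F=-\frac{4\ln\kappa}{\pi p}+O(p^{-2}).\tag{17}
$$

We can now evaluate $T$. In the $l=0$ term the mass $\mu$ is equivalent to a lower cutoff $q>\mu$, up to $O(\mu^2\ln\mu)$. There are three contributions.

The first comes from $4/p^2$ in Eq. (15). Poisson summation with an infrared mass $\mu$ gives

$$
4\int\frac{d^3p}{(2\pi)^3}\frac{\chi}{p^2}-\frac2\pi\ln\Big(2\sinh\frac\mu2\Big)
=4\int\frac{d^3p}{(2\pi)^3}\frac{\chi}{p^2}-\frac1\pi\ln\mu^2+O(\mu^2).\tag{18}
$$

The integral is the shift of the critical coupling of the plane. We absorb it in $1/g^2$, so that $M=0$ remains the critical point of the plane.

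The second contribution is the $l=0$ part of the last term in Eq. (15). It is a total derivative:

$$
\frac1\pi\int_{\mu^2}^\infty dq^2\,\frac{\partial\ln F}{\partial q^2}=-\frac1\pi\ln(8Z\mu)+O(\mu^2).\tag{19}
$$

The third is the $l\ne0$ part of the same term. After an integration by parts, each $l$ contributes $-\langle\ln F\rangle_l/\pi$, where

$$
\langle f\rangle_l=\int_0^\infty dq^2\,\frac{\omega^2}{p^4}\,f
$$

is a normalized average. Since $\langle1/p\rangle_l=1/(3\pi|l|)$, the leading term of Eq. (17) makes the sum over $l$ diverge logarithmically. The cutoff is needed for that term alone, and the total is

$$
\frac{8\ln\kappa}{3\pi^3}\ln\bar\Lambda-\frac{X(\theta)}\pi,\qquad
X(\theta)=2\sum_{l\ge1}\Big[\langle\ln F\rangle_l+\frac{4\ln\kappa}{3\pi^2l}\Big].\tag{20}
$$

Here $\bar\Lambda$ equals $\Lambda$ times a number that depends only on $\chi$. The sum defining $X$ converges absolutely.

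We insert Eqs. (18)–(20) in Eq. (8), put $z=\mu^2/\lambda$, and restore $L$:

$$
\begin{aligned}
4\pi z+3\ln z={}&N(\ln\kappa-ML)+3\ln\frac N{8\pi}-2\ln\frac2\pi-2X\\
&+\Big[\frac{16}{3\pi^2}\ln(\bar\Lambda L)-1\Big]\ln\kappa .
\end{aligned}\tag{21}
$$

In the critical region $\ln\kappa=ML+O(\ln N/N)$. The last term can therefore be absorbed by replacing $ML$ with

$$
\tau=ML\Big[1+\frac1N-\frac{16}{3\pi^2N}\ln(\bar\Lambda L)\Big]\ \propto\ M L^{1/\nu_3},\qquad
\frac1{\nu_3}=1-\frac{16}{3\pi^2N}.\tag{22}
$$

The logarithm has been exponentiated as required by the renormalization group. The exponent $\nu_3$ agrees with the known correlation-length exponent of the three-dimensional model [13]. This is an independent check of Eq. (15).

With $z_c=1/f_c$, Eq. (21) becomes free of the cutoff:

$$
4\pi(z-z_c)+3\ln\frac z{z_c}=N\,[Y(\theta)-\tau],\tag{23}
$$

where

$$
Y(\theta)=\ln(4\cos^2\pi\theta)+\frac1N\Big[3\ln\frac N{N_0}-2X(\theta)\Big],\qquad
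N_0=\frac{8\pi}{f_c}\Big(\frac2\pi\Big)^{2/3}e^{4\pi/3f_c}.\tag{24}
$$

The left side of Eq. (23) increases with $z$, and the broken phase is $z<z_c$. Hence **parity is broken for $\tau>Y(\theta)$ and unbroken for $\tau<Y(\theta)$**, with an error of order $\ln^2N/N^2$ in $Y$. Outside the critical region $|Y-\tau|\lesssim1/N$, the saddle point is massive and the ordinary expansion identifies the same phases.

For $M>0$ and $Y>0$ the normalization of $\tau$ cancels in the ratio

$$
\frac{L_c(\theta)}{L_c(0)}=\Big[\frac{Y(\theta)}{Y(0)}\Big]^{\nu_3}.\tag{25}
$$

This is the critical circumference through order $1/N$.

## V. The edge of the window

For $M\ge0$ we have $\tau\ge0$, and $\tau\to0$ as $L\to0$. Parity is thus broken at every circumference when $Y(\theta)<0$, and is unbroken on thin cylinders when $Y(\theta)>0$.

The neighborhood of $\theta=1/2$, excluded in section III, causes no difficulty. There Eq. (3) places the minimum at $2\cosh\sigma L=e^{ML}+2-\kappa$. For $M\ge0$ all fields are then massive, and the corrections to the broken vacuum are regular.

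The edge is the zero of $Y$. With $X=X(1/3)$ and $N_*=N_0e^{2X/3}$, it satisfies

$$
\ln(4\cos^2\pi\theta_c)=-\frac3N\ln\frac N{N_*}+O\!\left(\frac{\ln^2N}{N^2}\right).\tag{26}
$$

The left side has slope $-2\sqrt3\,\pi$ at $\theta=1/3$, and Eq. (2) follows. It remains to bound $X$.

In Eq. (16) we use $(q^2+s^2)^{-1/2}=\int_0^\infty dw\,e^{-sw}J_0(qw)$, valid for ${\rm Re}\,s>0$. The integral over $k$ is

$$
\int_0^\infty dk\,\rho(k)\cos sk=-\ln\kappa-2s^2h(s),\qquad h(s)=\sum_{j\ge1}\frac{c_j}{j(j^2+s^2)} .
$$

At $\theta=1/3$ we have $\ln\kappa=0$ and $c_j=\cos(\pi j/3)$. For $l\ge1$ this gives

$$
F-1=-\frac{32}\pi\int_0^\infty dw\,w^2e^{-\omega w}J_0(qw)\,h(2w).\tag{27}
$$

Since $\sum_jc_j/j^3=\zeta(3)/3$, we can write

$$
h(s)=\frac{\zeta(3)}3-s^2h_1(s),\qquad h_1(s)=\sum_{j\ge1}\frac{c_j}{j^3(j^2+s^2)} .
$$

The first term of $h_1$ is $1/[2(1+s^2)]$. The remaining terms have total modulus at most $(\zeta(3)-1)/(1+s^2)$, so $h_1>0$.

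Their sum is also negative. The $j=2$ term is $-1/[16(4+s^2)]$, the terms $j=3,4$ are negative, and $\sum_{j\ge5}j^{-3}<1/32$. Thus $0<h_1\le1/[2(1+s^2)]$, which implies

$$
\frac{\zeta(3)}3-\frac{s^2}2\le h(s)\le\frac{\zeta(3)}3,\qquad |h(s)|\le\frac{\zeta(3)}3 .\tag{28}
$$

The average of the Bessel function is positive: $\langle J_0(qw)\rangle_l=\omega wK_1(\omega w)$. We may therefore apply Eq. (28) under the integral in

$$
\langle F-1\rangle_l=-\frac{32}{\pi\omega^3}\int_0^\infty dv\,v^3e^{-v}K_1(v)\,h(2v/\omega).
$$

The moments $\int_0^\infty v^me^{-v}K_1\,dv$ equal $16/35$ for $m=3$ and $128/77$ for $m=5$. Hence

$$
-\frac{64\,\zeta(3)}{105\pi^4l^3}\le\langle F-1\rangle_l\le-\frac{64\,\zeta(3)}{105\pi^4l^3}+\frac{256}{77\pi^6l^5}.\tag{29}
$$

Summing over $l$ gives $-0.0181<2\sum_{l\ge1}\langle F-1\rangle_l<-0.0109$.

Finally, Eqs. (27) and (28), with $|J_0|\le1$, give

$$
|F-1|\le\frac{8\zeta(3)}{3\pi^4l^3}<\frac{0.033}{l^3}.
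$$

In this range $0\le F-1-\ln F\le0.52\,(F-1)^2$. Replacing $F-1$ by $\ln F$ therefore lowers the sum by less than $0.0012$. We conclude that

$$
-0.020<X<-0.010 .\tag{30}
$$

The value $f_c=11.09$ gives $N_0=2.447$. Allowing for the ranges in Eqs. (10) and (30),

$$
N_*=2.42\pm0.03 .
$$

At large $N$, fluctuations therefore narrow the window without closing it. For example, Eq. (2) gives $\theta_c\approx0.36$ at $N=24$.

## VI. Universality

By Eq. (23), $z$ is a smooth function of $\theta$ and $L$, with nonzero gradient on the critical line. Crossing the line transversally therefore takes the theory (9) through its Ising point. Table I compares the resulting exponents with those of Ref. [1]. At $\theta=0$ this agrees with Refs. [8–10].

**Table I.** Critical exponents on the cylinder.

| | $\alpha$ | $\beta$ | $\gamma$ | $\delta$ | $\nu$ | $\eta$ |
|---|---|---|---|---|---|---|
| $N=\infty$ | 0 (jump) | 1/2 | 1 | 3 | 1/2 | 0 |
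| large finite $N$ | 0 (log) | 1/8 | 7/4 | 15 | 1 | 1/4 |

Equation (23) also fixes the crossover variable, including its normalization. At $M=0$ and near the edge,

$$
4\pi(z-z_c)+3\ln\frac z{z_c}=-2\sqrt3\,\pi N(\theta-\theta_c).\tag{31}
$$

Ising behavior occupies a flux interval of width of order $1/N$. The edge is displaced from $1/3$ by more than this width, by a factor of order $\ln N$.

Two features of the leading-order solution change as a result. The persistent current is proportional to the $\theta$-derivative of the free energy, so its kink at the edge becomes a singularity $(\theta-\theta_c)\ln|\theta-\theta_c|$. Also, by Eq. (25), the critical circumference no longer vanishes linearly:

$$
L_c\propto(\theta_c-\theta)^{\nu_3}.
$$

## VII. Thin cylinders at arbitrary $N$

There is a second limit in which the window can be controlled, and it does not require large $N$. Replace the last term of Eq. (1) by

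$$
\frac1{2G}\big[(\partial\sigma)^2+m_B^2\sigma^2\big].
$$

This is the super-renormalizable Yukawa model without a bare quartic term, and $G$ has the dimension of mass. At fixed $N$ the expansion parameter on the cylinder is $\epsilon=GL$.

As $L\to0$ the bare mass becomes negligible, and the leading potential is that of Eq. (3) with $M=0$. Its minima are massive for $\theta\neq1/3$, so the loop corrections vanish with $\epsilon$. The window therefore tends to $(1/3,2/3)$ for every $N\ge1$.

The approach to this limit follows from the argument of section III. In units $L=1$ the canonical zero mode is $\phi=\sigma_0/\sqrt\epsilon$ at leading order, and $\lambda=2NZ\epsilon^2$. Equation (8) is replaced by

$$
\frac{\mu^2}\epsilon=\frac{m_B^2L}{G}+\frac{N\ln\kappa}{2\pi}+N\epsilon\int_p\frac{A(p)\,\chi}{p^2+\delta_{l0}\,\mu^2}.\tag{32}
$$

By Eq. (15), $A(0)=6Z$ and $A\to1/(2p)$ at large $p$. The integral is thus

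$$
\frac{3Z}{2\pi}\ln\frac1{\mu^2}+\frac1{4\pi^2}\ln(\Lambda L)+O(1).
$$

The divergence is removed by writing $m_B^2=m^2-(NG^2/4\pi^2)\ln(\Lambda/G)$, which turns $\ln(\Lambda L)$ into $\ln\epsilon$.

At the edge, $Z\to1/4\pi$ and $\mu^2=\lambda/f_c=O(\epsilon^2)$. The two logarithms then add up to $(1/2\pi^2)\ln(1/\epsilon)$, and Eq. (32) gives $\ln\kappa=-(\epsilon/\pi)\ln(1/\epsilon)+O(L)$. For any fixed $N\ge1$, $G$ and $m^2$,

$$
\theta_c(L)=\frac13+\frac{GL}{2\sqrt3\,\pi^2}\ln\frac1{GL}+O(L),\qquad L\to0 .\tag{33}
$$

The leading correction depends on neither $N$ nor $m^2$.

## VIII. Summary and outlook

The parity-breaking window of Ref. [1] is stable against fluctuations. In the Gross-Neveu model its edge is given through order $1/N$ by Eq. (2), and the full phase boundary by Eqs. (24) and (25). The mean-field exponents do not survive at finite $N$. In the Yukawa model the original endpoints $1/3$ and $2/3$ become exact as the cylinder shrinks, whatever the number of flavors.

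Multiplied by $p^2B$, Eq. (15) is linear in the bubble. It therefore also holds when different flavors see different fluxes, as the two valleys of a semiconducting nanotube do. Whether the window of the Gross-Neveu fixed point stays open down to $N=1$ is not decided by our expansion. A lattice measurement of $\theta_c$ at moderately large $N$ would test Eq. (2), which has no adjustable parameter.
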